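\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\CElg}{\mathbf{CElg}}
\newcommand{\BBT}{\mathbb{T}}
\newcommand{\BBS}{\mathbb{S}}
\newcommand{\BBP}{\mathbb{P}}
\newcommand{\BBQ}{\mathbb{Q}}
\newcommand{\BBR}{\mathbb{R}}
\newcommand{\BBL}{\mathbb{L}}
\newcommand{\BBM}{\mathbb{M}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\operatorname{\mathsf{inl}}}
\newcommand{\inr}{\operatorname{\mathsf{inr}}}
\newcommand{\kinl}{\underline{\mathsf{inl}}}
\newcommand{\kinr}{\underline{\mathsf{inr}}}
\newcommand{\kc}{\mathbin{\diamond}}
\newcommand{\hs}{\mathbin{\#}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\fair}{\mathsf{fair}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\wait}{\mathsf{wait}}
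\newcommand{\var}{\operatorname{var}}
\newcommand{\oo}{{\mathsf o}}
\newcommand{\ii}{{\mathsf i}}
\newcommand{\rr}{{\mathsf r}}

\begin{document}
\title{Characterizing Complete Elgot Monads\\ by Their Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\emph{Complete Elgot monads} model computational effects together with a uniform iteration operator. Goncharov, Milius and Rauch proved that the monads whose Eilenberg-Moore algebras coherently carry the structure of \emph{complete Elgot algebras} are those satisfying a weakened form of the axioms of iteration. They left open whether the full axioms have an intrinsic characterization of the same kind. We determine how far this is possible. No choice of \emph{parametrized monad} closes the gap. For \emph{finitary} monads on sets, it is closed by a single equational law on algebras, which we call \emph{acceleration}. Finitarity is optimal. For monads of countable rank, no system of equations or implications suffices, and neither does any additional structure on algebras that is stable under restriction along monad morphisms. Indeed, we construct a \emph{retract} of a complete Elgot monad that admits no complete Elgot structure at all. Finally, over any category with finite coproducts, we characterize complete Elgot monads by an existential property of individual algebras.
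\end{abstract}

\section{Introduction}

A monad can be read in two ways. Following Lawvere~\cite{Law63}, it is an equational theory, whose models are its Eilenberg-Moore algebras. Following Moggi~\cite{Mog91}, it is a computational effect, whose programs are its Kleisli morphisms. The work of Plotkin and Power~\cite{PP02} shows how much is gained by passing between these readings, and so it is natural to ask of any programming construct whether it can be seen on the algebras.

For \emph{iteration}, there are axiomatizations on both sides. On the side of programs, the theories of Elgot~\cite{Elg75} and of Bloom and \'Esik~\cite{BE93} have led to \emph{complete Elgot monads}~\cite{AMV10,GSRJ18}. On the side of models, there are the \emph{complete Elgot algebras} of Ad\'amek, Milius and Velebil~\cite{AMV06}. Goncharov, Milius and Rauch~\cite{GMR16} extended the latter to Uustalu's \emph{parametrized monads}~\cite{Uus03}. For the parametrized monad $T(X+Y)$ they thus obtained the algebras of the \emph{coalgebraic resumption monad}
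\[
  T_\nu X=\nu\gamma.\,T(X+\gamma).
\]
They proved that equipping all $\BBT$-algebras coherently with such a structure amounts to making $\BBT$ a \emph{weak} complete Elgot monad. What is missing from the weak notion is the full \emph{codiagonal} axiom, which merges two nested loops into one. To recover it, they imposed a further equation, in which the inner loop is solved in a second algebra. They posed the problem of finding an intrinsic characterization, in the style of their first one and without extra assumptions on the algebras. A small example shows the difficulty.

\begin{example}\label{ex:intro}
Consider nondeterministic programs that may return an error $\err$ or crash. One way to treat an infinite run is to report it, by adding $\err$ to the possible results. Another is to ignore it as long as some result remains reachable, and to crash otherwise. Either convention yields a complete Elgot monad. Now adopt both at once. The loop $x=x$ crashes. But if we write it as $x=x\vee x$ and first solve for the second occurrence of $x$, we get $x=x\vee\err$, whose solution is $\err$. So the codiagonal axiom fails, although the weak axioms hold.
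\end{example}

The closest later result is due to Goncharov, Schr\"oder, Rauch and Pir\'og~\cite{GSRP19}. Assuming that the relevant final coalgebras exist, they characterize complete Elgot monads as the iteration-congruent retracts of guarded iterative monads, and as the delay-cancelling algebras of the transformer $\BBT\mapsto\BBT_\nu$. These characterizations take place in the category of monads, and do not describe the algebras of $\BBT$. Goncharov has drawn attention to the gap between Elgot monads and the related \emph{pre-Elgot} monads~\cite{Gon21}, and has shown that the codiagonal axiom is independent of the other three axioms of complete Elgot monads~\cite{Gon23}.

Here we answer the question of~\cite{GMR16}. It is posed informally there, so we consider several precise readings.
\begin{enumerate}
\item Changing the parametrized monad never helps. The algebras of a weak complete Elgot monad are coherently complete Elgot algebras for \emph{every} parametrized monad that acts on them (Theorem~\ref{thm:all}), and some weak complete Elgot monad has no complete Elgot structure (Example~\ref{ex:klein}).
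\item For finitary monads on $\Set$, one equational law on individual algebras suffices. It says that unfolding each equation finitely often does not change the solution (Theorem~\ref{thm:finitary}).
\item This cannot be extended to countable rank. No equations or implications suffice, even if they are tailored to the monad (Theorem~\ref{thm:implications}). Nor does any structure on algebras that can be restricted along monad morphisms, because complete Elgot monads are not closed under retracts (Theorem~\ref{thm:retract} and Corollary~\ref{cor:stable}).
\item For arbitrary monads, a property of individual algebras does suffice if an existential quantifier over programs is allowed (Theorem~\ref{thm:saturated}).
\end{enumerate}
The second and third items are our main results. None of the results requires final coalgebras to exist.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:monads} discusses the axioms of iteration. The four items are treated in Sections~\ref{sec:param}--\ref{sec:general}, in this order. Proofs that are omitted or sketched in the text are given in full in the appendix.

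\section{Preliminaries}\label{sec:prelim}

For basic category theory we refer to~\cite{Mac71}. Throughout, $\BC$ is a category with finite coproducts, with injections $\inl,\inr$, copairing $[f,g]$ and codiagonal $\nabla=[\id,\id]$. We put $\Nat_+=\Nat\setminus\{0\}$ and use the axiom of choice freely.

A monad $\BBT=(T,\eta,(-)^\star)$ has multiplication $\mu=\id^\star$ and Kleisli composition $g\kc f=g^\star f$. We write $\kinl=\eta\inl$ and $\kinr=\eta\inr$, and $f\oplus g$ for the coproduct of Kleisli morphisms. The category of Eilenberg-Moore algebras is $\BC^\BBT$. For an algebra $(A,a)$ and $w:Y\to A$ we put $w^\sharp=a\,(Tw):TY\to A$. A monad morphism $\varphi:\BBT\to\BBS$ induces a \emph{restriction} functor $\varphi^*:\BC^\BBS\to\BC^\BBT$. We call $\BBT$ a \emph{retract} of $\BBS$ if there are monad morphisms $\iota:\BBT\to\BBS$ and $r:\BBS\to\BBT$ with $r\iota=\id$.

A \emph{system} is a morphism $f:X\to T(Y+X)$. A \emph{morphism of systems} $h:g\to f$, where $g:Z\to T(Y+Z)$, is a morphism $h:Z\to X$ of $\BC$ with $fh=T(\id+h)\,g$. For $g:X\to T((Y+X)+X)$ we put
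\[
  \bar g=T[\id,\inr]\,g:X\to T(Y+X).
\]

On $\Set$, we call the elements of $X$ the \emph{states} of a system. We write $t[x\mapsto f(x)]$ for $f^\star(t)$, suppressing $\eta$, the injections, and variables that are left unchanged. In $(Y+X)+X$, the two copies of $x$ are the \emph{outer call} $x_\oo$ and the \emph{inner call} $x_\ii$, in this order. A monad on $\Set$ is \emph{finitary} (\emph{of countable rank}) if each element of $TX$ comes from $TX_0$ for some finite (countable) $X_0\subseteq X$.

\section{Complete Elgot Monads and Their Weakenings}\label{sec:monads}

We use the axioms of~\cite{GMR16}. The name of the last one is ours.

\begin{definition}[Elgot structures]\label{def:elgot}
An \emph{iteration operator} on $\BBT$ sends each system $f:X\to T(Y+X)$ to a morphism $f^\dagger:X\to TY$. Consider the following axioms:
\begin{itemize}
\item \emph{fixpoint:} $f^\dagger=[\eta,f^\dagger]\kc f$;
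\item \emph{naturality:} $g\kc f^\dagger=((g\oplus\eta)\kc f)^\dagger$ for $g:Y\to TZ$;
\item \emph{uniformity:} $f^\dagger h=g^\dagger$ for every morphism of systems $h:g\to f$;
\item \emph{codiagonal:} $\bar g^\dagger=g^{\dagger\dagger}$ for $g:X\to T((Y+X)+X)$;
\item \emph{sequencing:} $w^\dagger\inr=f^\dagger\kc g^\dagger$ for $g:X\to T(V+X)$ and $f:V\to T(Z+V)$, where $w:V+X\to T(Z+(V+X))$ is
\[
  w=[(\eta\oplus\kinl)\kc f,\ \eta\inr\inr]\kc[\kinl,g].
\]
\end{itemize}
An \emph{Elgot structure} satisfies the first four axioms, and a \emph{weak Elgot structure} satisfies the first three and sequencing. A \emph{(weak) complete Elgot monad} is a monad with a (weak) Elgot structure.
\end{definition}

Products of complete Elgot monads, and submonads closed under iteration, are clearly complete Elgot monads. We need two known consequences of the axioms.

\begin{proposition}[\cite{GMR16,EG16}]\label{prop:known}
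Every Elgot structure is a weak Elgot structure and satisfies \emph{dinaturality}: for $g:X\to T(Y+Z)$ and $h:Z\to T(Y+X)$,
\[
  ([\kinl,h]\kc g)^\dagger=[\eta,([\kinl,g]\kc h)^\dagger]\kc g .
\]
\end{proposition}

A third consequence will be central for us.

\begin{definition}[Acceleration]
Let $\BBT$ be a monad on $\Set$. The \emph{unfoldings} of a system $f:X\to T(Y+X)$ are $f^{[0]}=\kinr$ and $f^{[n+1]}=[\kinl,f^{[n]}]\kc f$. For a function $N:X\to\Nat_+$ we put $f^{[N]}(x)=f^{[N(x)]}(x)$. An iteration operator satisfies \emph{acceleration} if $(f^{[N]})^\dagger=f^\dagger$ for all $f$ and $N$.
\end{definition}

For constant $N$ this is the power identity of iteration theories~\cite{BE93}. For unbounded $N$ it is an analogue of the infinite associative law of $\omega$-semigroups~\cite{PP04}.

\begin{lemma}\label{lem:acc}
Every Elgot structure on a monad on $\Set$ satisfies acceleration.
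\end{lemma}

Unlike the codiagonal axiom, sequencing and acceleration never apply iteration to the result of an iteration. This lets them pass to retracts.

\begin{lemma}\label{lem:retract}
Let $\BBT$ be a retract of $\BBS$ via $\iota$ and $r$, and let $\dagger$ be a weak Elgot structure on $\BBS$. Then $f\mapsto r(\iota f)^\dagger$ is a weak Elgot structure on $\BBT$. For $\BC=\Set$, it satisfies acceleration if $\dagger$ does.
\end{lemma}

The weak axioms are strictly weaker, even if we only ask whether a structure exists.

\begin{example}\label{ex:klein}
Let $G=\mathbb Z/2\times\mathbb Z/2$. Let $\Omega$ be the set of infinite sequences in $G$, where two sequences are identified if they have a common tail, possibly starting at different positions. The group $G$ acts on $\Omega$ pointwise, and $TX=G\times X+\Omega$ is a finitary monad.

A system $f$ determines a path from each state $x_0$, by $f(x_n)=(\gamma_{n+1},x_{n+1})$. If the path stops because $f(x_n)\in TY$, put $f^\dagger(x_0)=\gamma_1\cdots\gamma_n\,f(x_n)$. Otherwise let $f^\dagger(x_0)$ be the class of $(\gamma_1,\gamma_1\gamma_2,\ldots)$. This is a weak Elgot structure, but $\BBT$ has no Elgot structure. Details are in the appendix.
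\end{example}

\section{Parametrized Monads and Coherent Algebras}\label{sec:param}

A \emph{parametrized monad}~\cite{Uus03} is a bifunctor $\#:\BC\times\BC\to\BC$ such that each $-\hs X$ is a monad, with unit $u$ and multiplication $m$, and each $-\hs h$ is a monad morphism. A \emph{morphism} $\varphi:\#\to\#'$ is a natural transformation with $\varphi u=u'$ and $\varphi m=m'\varphi(\varphi\hs\id)$. A \emph{$\#$-algebra} is an Eilenberg-Moore algebra $k:A\hs A\to A$ of the monad $-\hs A$. With the morphisms $h$ that satisfy $hk=k'(h\hs h)$, these algebras form a category $\Alg_\#$. We abbreviate $(w\hs\id)\,e$ to $w\bullet e$.

\begin{definition}[Complete Elgot algebras~\cite{GMR16}]
A \emph{complete Elgot $\#$-algebra} is a $\#$-algebra $(A,k)$ with an operator that sends each $e:X\to A\hs X$ to some $e^\ddagger:X\to A$, subject to:
\begin{itemize}
\item \emph{solution:} $e^\ddagger=k\,(\id\hs e^\ddagger)\,e$;
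\item \emph{functoriality:} $fh=(\id\hs h)\,e$ implies $f^\ddagger h=e^\ddagger$;
\item \emph{compositionality:} $(f\mathbin{\scriptstyle\blacksquare}g)^\ddagger\inr=(f^\ddagger\bullet g)^\ddagger$ for $f:Y\to A\hs Y$ and $g:X\to Y\hs X$, where $f\mathbin{\scriptstyle\blacksquare}g=m\,\bigl(((\id\hs\inl)f)\hs\inr\bigr)\,[u,g]$.
\end{itemize}
A morphism is a map $h$ with $h\,e^\ddagger=(h\bullet e)^\ddagger$ for all $e$. The resulting category is $\CElg_\#$.
\end{definition}

It is shown in~\cite[Section~4]{GMR16} that such morphisms are $\#$-algebra morphisms, and that $\CElg_\#$ is the Eilenberg-Moore category of the monad $\nu\gamma.\,(-\hs\gamma)$ whenever these final coalgebras exist.

\begin{definition}[Actions and liftings]
An \emph{action} of $\#$ on the algebras of $\BBT$ is a functor $K:\BC^\BBT\to\Alg_\#$ that commutes with the forgetful functors to $\BC$. A \emph{lifting} of $K$ is a functor $J:\BC^\BBT\to\CElg_\#$ that yields $K$ when the operators are forgotten.
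\end{definition}

The basic example is $X\hs_T Y=T(X+Y)$, with $u=\kinl$ and $m=[\id,\kinr]^\star$, acting by $K_T(A,a)=(A,a\,T\nabla)$. In these terms, the result that we start from reads as follows.

\begin{theorem}[{\cite[Section~5]{GMR16}}]\label{thm:gmr}
Weak Elgot structures $\dagger$ on $\BBT$ correspond bijectively to liftings $J_\dagger$ of $K_T$. The operator of $J_\dagger(A,a)$ is $e^\ddagger=a\,e^\dagger$. Conversely, $f^\dagger=(\eta\bullet f)^\ddagger$, computed in $J_\dagger(TY,\mu)$.
\end{theorem}

The two passages are mutually inverse by naturality and because $a$ is an algebra morphism $(TA,\mu)\to(A,a)$. Naturality also gives
\begin{equation}\label{eq:eval}
  (w\bullet f)^\ddagger=w^\sharp f^\dagger\qquad\text{for } w:Y\to A,\ f:X\to T(Y+X).
\end{equation}

One might hope that a richer parametrized monad would enforce the codiagonal axiom. It cannot, because every action comes from $K_T$.

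\begin{lemma}\label{lem:restrict}
A morphism $\varphi:\#\to\#'$ induces a functor $\varphi^*:\CElg_{\#'}\to\CElg_\#$, which is identical on morphisms and sends $(A,k,\ddagger)$ to $(A,\,k\varphi,\,e\mapsto(\varphi e)^\ddagger)$.
\end{lemma}

\begin{theorem}\label{thm:all}
Let $K$ be an action of a parametrized monad $\#$ on the algebras of $\BBT$. Then $K$ is the restriction of $K_T$ along a morphism $\varphi:\#\to\#_T$, so every weak Elgot structure $\dagger$ yields a lifting $J^K_\dagger=\varphi^*J_\dagger$ of $K$. Hence $\BBT$ admits a weak Elgot structure iff every action of every parametrized monad on its algebras has a lifting.
\end{theorem}

By Example~\ref{ex:klein}, the literal form of the problem therefore has a negative answer.

\begin{corollary}\label{cor:literal}
There is a finitary monad on $\Set$ that has no Elgot structure, although every action of every parametrized monad on its algebras has a lifting.
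\end{corollary}

\section{Algebras of Finitary Complete Elgot Monads}\label{sec:finitary}

So some law must be imposed on the algebras, and we would like it to be an equation that concerns one algebra at a time. Over $\Set$, call a complete Elgot $\#_T$-algebra $A$ \emph{accelerating} if
\[
  (e^{[N]})^\ddagger=e^\ddagger\qquad\text{for all } e:X\to T(A+X),\ N:X\to\Nat_+ .
\]

\begin{theorem}\label{thm:finitary}
Let $\BBT$ be a finitary monad on $\Set$. A weak Elgot structure on $\BBT$ is an Elgot structure iff it satisfies acceleration. Thus Elgot structures on $\BBT$ correspond bijectively to liftings of $K_T$ to accelerating complete Elgot $\#_T$-algebras.
\end{theorem}

\begin{proof}[Sketch]
Let $g:X\to T((Y+X)+X)$ and $s=\bar g^\dagger$. Sequencing implies that $s$ is a fixpoint of $g^\dagger$; the task is to show that it is the chosen one. Label each outer call of the inner loop by the time at which it occurs. By finitarity, $g^\dagger(x)$ depends only on the calls before some time $N(x)$, so the later calls may be replaced by their values under $s$. This presents $g^\dagger$ as the finite unfolding $g^{[N]}$ with its inner calls replaced by $s$. Two applications of acceleration, and one more of sequencing, show that the solution of this system is $s$.\qed
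\end{proof}

Lemmas~\ref{lem:acc} and~\ref{lem:retract} now give the following.

\begin{corollary}\label{cor:finretract}
Every finitary retract of a complete Elgot monad on $\Set$ is a complete Elgot monad under the induced operator.
\end{corollary}

\begin{remark}
Bounded functions $N$ do not suffice in Theorem~\ref{thm:finitary}. Take $TX=\{1,\alpha\}\times X+\{0,1\}$, where $\alpha^2=\alpha$ acts trivially on $\{0,1\}$. Define iteration along paths as in Example~\ref{ex:klein}, giving an infinite path the value $1$ iff $\alpha$ occurs on it infinitely often with bounded gaps. This value depends only on the tail of the path, so we again get a weak Elgot structure. The value is unchanged when the labels are multiplied in blocks of bounded length. But blocks of unbounded length can turn a path with growing gaps into $\alpha\alpha\alpha\ldots$
\end{remark}

\section{Algebras of Complete Elgot Monads of Countable Rank}\label{sec:countable}

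We now show that Theorem~\ref{thm:finitary} has no analogue at the next rank. We begin by formalizing Example~\ref{ex:intro}.

Let $PX$ consist of the nonempty countable subsets of $X+\{\err\}$, ordered by inclusion, together with a new greatest element $\top$. Put $\eta(x)=\{x\}$, $f^\star(\top)=\top$, and $f^\star(U)=\bigvee_{x\in U}f(x)$, where $f(\err)$ is read as $\{\err\}$. The algebras of this monad $\BBP$ are the posets with joins of nonempty countable sets, a greatest element $\top$, and a distinguished element $\err$.

Let $f:X\to P(Y+X)$ be a system. If $f(x)\neq\top$, we draw an edge from $x$ to each state in $f(x)$, and we call the other elements of $f(x)$ the \emph{outputs} of $x$. Let $O_f(x)$ be the set of outputs of all states reachable from $x$, including $x$ itself. We say that $x$
\begin{itemize}
\item \emph{fails} if it can reach a state $x'$ with $f(x')=\top$;
\item \emph{diverges} if an infinite path starts at $x$;
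\item \emph{is trapped} if it can reach a state $x'$ with $O_f(x')=\emptyset$.
\end{itemize}
Since the sets $f(x')$ are nonempty, a trapped state that does not fail diverges. If $x$ fails, we put $f^\dv(x)=f^\fair(x)=\top$. Otherwise,
\[
f^\dv(x)=\begin{cases}O_f(x)\cup\{\err\}&\text{if $x$ diverges,}\\ O_f(x)&\text{if not,}\end{cases}
\qquad
f^\fair(x)=\begin{cases}\top&\text{if $x$ is trapped,}\\ O_f(x)&\text{if not.}\end{cases}
\]
The first operator is the usual divergence-sensitive semantics. The second borrows its idea from fair testing~\cite{BRV95,NC95}. Finally, put $f^\mix=f^\dv\vee f^\fair$.

\begin{proposition}\label{prop:P}
\begin{enumerate}
\item The operators $\dv$ and $\fair$ are Elgot structures on $\BBP$.
\item The sets
\[
QX=\{(U,V)\in PX\times PX\mid V=\top,\text{ or } U\neq\top\text{ and }V\subseteq U\subseteq V\cup\{\err\}\}
\]
form a submonad $\BBQ$ of $(\BBP,\dv)\times(\BBP,\fair)$ that is closed under iteration.
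\item The maps $\iota(U)=(U,U)$ and $r(U,V)=U\vee V$ make $\BBP$ a retract of $\BBQ$. The induced weak Elgot structure is $\mix$, and it is not an Elgot structure.
\end{enumerate}
\end{proposition}

A class of complete Elgot algebras defined by equations or implications is closed under products and under subalgebras, that is, domains of injective morphisms. No such class can tell $\mix$ from the Elgot structures.

\begin{theorem}\label{thm:implications}
Let $K$ be an action of any parametrized monad $\#$ on the algebras of $\BBP$. Let $\mathcal K$ be a class of complete Elgot $\#$-algebras closed under binary products and subalgebras. If $J^K_\dv$ and $J^K_\fair$ take values in $\mathcal K$, then so does $J^K_\mix$.
\end{theorem}

\begin{proof}[Sketch]
Every $\BBP$-algebra embeds into the product of an algebra in which $\err$ is greatest and an algebra in which $\err$ is least. On the first, $\mix$ acts as $\dv$, and on the second it acts as $\fair$.\qed
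\end{proof}

It remains conceivable that complete Elgot monads can be recognized by putting some entirely different structure on their algebras. The next definition assumes only that the structure can be restricted along monad morphisms.

\begin{definition}[Stable notions of algebra]\label{def:stable}
A \emph{stable notion of algebra} on a class of monads assigns to each $\BBT$ in the class a functor $U_\BBT:\mathcal E(\BBT)\to\BC^\BBT$, such that for every monad morphism $\varphi:\BBT\to\BBS$ within the class there is a functor $\mathcal E(\varphi):\mathcal E(\BBS)\to\mathcal E(\BBT)$ with $U_\BBT\,\mathcal E(\varphi)=\varphi^*\,U_\BBS$. The monad $\BBT$ is \emph{$\mathcal E$-coherent} if there is a functor $J$ with $U_\BBT J=\id$.
\end{definition}

\begin{example}
\begin{enumerate}
\item Let $\mathcal E(\BBT)$ consist of the $\BBT$-algebras $A$ with an operator that makes $K_T A$ a complete Elgot algebra. This notion is stable by Lemma~\ref{lem:restrict}, and so is its accelerating variant. They underlie Theorems~\ref{thm:gmr} and~\ref{thm:finitary}.
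\item Every functorial monad transformer $F$ with natural monad morphisms $\BBT\to F\BBT$ gives a stable notion $\mathcal E(\BBT)=\BC^{F\BBT}$. This covers all generalized coalgebraic resumption monads $\nu\gamma.\,T(-+\Sigma\gamma)$.
\end{enumerate}
\end{example}

Within the given class, a retract $\BBT$ of an $\mathcal E$-coherent monad $\BBS$ is $\mathcal E$-coherent. Indeed, if $U_\BBS J=\id$, then
\begin{equation}\label{eq:stable}
  U_\BBT\,\mathcal E(\iota)\,J\,r^*=\iota^*\,U_\BBS\,J\,r^*=(r\iota)^*=\id .
\end{equation}
Proposition~\ref{prop:P} does not yet turn this into an obstruction, since $\BBP$ has other operators that are Elgot structures. We need a monad that forces the choices made by $\mix$.

\begin{theorem}\label{thm:retract}
There are monads $\BBM$ and $\BBS$ of countable rank on $\Set$ such that $\BBS$ is a complete Elgot monad, $\BBM$ is a retract of $\BBS$, and $\BBM$ admits no Elgot structure.
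\end{theorem}

\begin{proof}[Sketch]
An element of $MX$ is a possibly infinite tree together with an eventually constant $\omega_1$-sequence in $PX$. For trees of two particular shapes, we require the final value of the sequence to be the one that $\mix$ suggests. The monad $\BBS$ is defined likewise from $\BBQ$.

Guarded equations between trees have unique solutions. Therefore any Elgot structure on $\BBM$ agrees with $\mix$ on two particular systems, at all sufficiently late coordinates. Each coordinate is a direct factor of $\BBM$, and dinaturality implies that iteration is computed separately in that factor. So the failure of the codiagonal axiom in Example~\ref{ex:intro} is reproduced there.\qed
\end{proof}

\begin{corollary}\label{cor:stable}
Let $\mathcal E$ be a stable notion of algebra on the monads of countable rank on $\Set$. If every complete Elgot monad of countable rank is $\mathcal E$-coherent, then so is some monad that has no Elgot structure.
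\end{corollary}

This is immediate from~\eqref{eq:stable}. Theorem~\ref{thm:retract} also shows that Corollary~\ref{cor:finretract} fails at countable rank. Together with Example~\ref{ex:klein} and Corollary~\ref{cor:finretract}, it gives strict inclusions between three classes of monads on $\Set$: those admitting an Elgot structure, their retracts, and those admitting a weak Elgot structure.

\section{Algebras of Arbitrary Complete Elgot Monads}\label{sec:general}

We return to a general category $\BC$. A property of individual algebras that characterizes complete Elgot monads can be neither implicational nor stable. The following one avoids both obstructions by quantifying existentially over Kleisli morphisms. It asks that every inner loop can be replaced by a program of $\BBT$.

\begin{definition}[Saturated algebras]
Let $(A,a)$ be a $\BBT$-algebra. A complete Elgot $\#_T$-algebra $(A,a\,T\nabla,\ddagger)$ is \emph{saturated} if for every $g:X\to T((Y+X)+X)$ there is an $s:X\to T(Y+X)$ such that, for all $w:Y\to A$ and $v:X\to A$,
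\[
  [w,v]^\sharp s=([w,v]\bullet g)^\ddagger\qquad\text{and}\qquad (w\bullet s)^\ddagger=(w\bullet\bar g)^\ddagger .
\]
\end{definition}

In contrast to the condition used in~\cite{GMR16}, this mentions the operator of no algebra other than $A$.

\begin{theorem}\label{thm:saturated}
For every monad $\BBT$ on $\BC$, Elgot structures on $\BBT$ correspond bijectively to liftings of $K_T$ to saturated complete Elgot $\#_T$-algebras.
\end{theorem}

\begin{proof}
Let $\dagger$ be a weak Elgot structure. By~\eqref{eq:eval}, in $J_\dagger(A,a)$ the two equations read
\[
[w,v]^\sharp s=[w,v]^\sharp g^\dagger\qquad\text{and}\qquad w^\sharp s^\dagger=w^\sharp\bar g^\dagger .
\]
If the codiagonal axiom holds, then $s=g^\dagger$ satisfies them. Conversely, given $g$, take the free algebra $A=T(Y+X)$ and $[w,v]=\eta$. The first equation gives $s=g^\dagger$, and then the second gives $(T\inl)\,g^{\dagger\dagger}=(T\inl)\,\bar g^\dagger$. Since $T\inl$ has the left inverse $[\eta,\bar g^\dagger]^\star$, we get $g^{\dagger\dagger}=\bar g^\dagger$. Now apply Theorem~\ref{thm:gmr}.\qed
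\end{proof}

\section{Conclusions and Further Work}

The characterization of complete Elgot monads asked for in~\cite{GMR16} does not exist in its literal form, whichever parametrized monad is used. On $\Set$, whether an equational law on algebras can repair it depends on the rank. Acceleration suffices for finitary monads, while at countable rank neither implications nor stable structure suffice. An existential property of single algebras works in full generality.

We leave two questions open. The first is to find explicit laws that describe the retracts of complete Elgot monads, which by~\eqref{eq:stable} no stable notion can exclude. We do not know whether acceleration is enough for this. The second is to extend Theorem~\ref{thm:finitary} to other base categories. Our proof chooses the bound $N(x)$ separately for each state, so it does not carry over directly to presheaves or to constructive settings such as that of~\cite{Gon21}.

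\begin{thebibliography}{99}
\bibitem{AMV06} J.~Ad\'amek, S.~Milius, J.~Velebil. Elgot algebras. \emph{Log. Methods Comput. Sci.} 2(5:4), 2006.
\bibitem{AMV10} J.~Ad\'amek, S.~Milius, J.~Velebil. Equational properties of iterative monads. \emph{Inf. Comput.} 208, 2010.
\bibitem{BE93} S.~L. Bloom, Z.~\'Esik. \emph{Iteration Theories}. Springer, 1993.
\bibitem{BRV95} E.~Brinksma, A.~Rensink, W.~Vogler. Fair testing. \emph{CONCUR 1995}, LNCS 962.
\bibitem{Elg75} C.~C. Elgot. Monadic computation and iterative algebraic theories. \emph{Logic Colloquium '73}, North-Holland, 1975.
\bibitem{EG16} Z.~\'Esik, S.~Goncharov. Some remarks on Conway and iteration theories. arXiv:1603.00838, 2016.
\bibitem{Gon21} S.~Goncharov. Uniform Elgot iteration in foundations. \emph{ICALP 2021}, LIPIcs 198. arXiv:2102.11828.
\bibitem{Gon23} S.~Goncharov. Shades of iteration: from Elgot to Kleene. arXiv:2301.06202, 2023.
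\bibitem{GMR16} S.~Goncharov, S.~Milius, C.~Rauch. Complete Elgot monads and coalgebraic resumptions. arXiv:1603.02148, 2016.
\bibitem{GSRJ18} S.~Goncharov, C.~Rauch, L.~Schr\"oder, J.~Jakob. Unguarded recursion on coinductive resumptions. \emph{Log. Methods Comput. Sci.} 14(3:10), 2018.
\bibitem{GSRP19} S.~Goncharov, L.~Schr\"oder, C.~Rauch, M.~Pir\'og. Guarded and unguarded iteration for generalized processes. \emph{Log. Methods Comput. Sci.} 15(3:1), 2019.
\bibitem{Law63} F.~W. Lawvere. Functorial semantics of algebraic theories. \emph{Proc. Natl. Acad. Sci. USA} 50, 1963.
\bibitem{Mac71} S.~Mac~Lane. \emph{Categories for the Working Mathematician}. Springer, 1971.
\bibitem{Mog91} E.~Moggi. Notions of computation and monads. \emph{Inf. Comput.} 93, 1991.
\bibitem{NC95} V.~Natarajan, R.~Cleaveland. Divergence and fair testing. \emph{ICALP 1995}, LNCS 944.
\bibitem{PP04} D.~Perrin, J.-\'E. Pin. \emph{Infinite Words}. Elsevier, 2004.
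\bibitem{PP02} G.~Plotkin, J.~Power. Notions of computation determine monads. \emph{FoSSaCS 2002}, LNCS 2303.
\bibitem{Uus03} T.~Uustalu. Generalizing substitution. \emph{RAIRO Theor. Inform. Appl.} 37(4), 2003.
\end{thebibliography}

\appendix
\section{Appendix: Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:acc}}

Let $f:X\to T(Y+X)$ and $N:X\to\Nat_+$. Put $X'=X\times\Nat_+$ and $j(x)=(x,N(x))$, and define $g:X'\to T((Y+X')+X')$ by
\[
 g(x,1)=f(x)[x'\mapsto j(x')_\oo],\qquad g(x,n+1)=f(x)[x'\mapsto(x',n)_\ii].
\]
By fixpoint and induction on $n$, we have $g^\dagger(x,n)=f^{[n]}(x)[x'\mapsto j(x')]$. So $j$ is a morphism of systems $f^{[N]}\to g^\dagger$. The projection $\pi:X'\to X$ is a morphism $\bar g\to f$. Uniformity and codiagonal give
\[
(f^{[N]})^\dagger=g^{\dagger\dagger}j=\bar g^\dagger j=f^\dagger\pi j=f^\dagger .
\]
\qed

\subsection*{Proof of Lemma~\ref{lem:retract}}

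Write $f^\circ=r(\iota f)^\dagger$. Monad morphisms preserve $\eta$, Kleisli composition and copairing, and $r\iota=\id$. So fixpoint and naturality follow from
\begin{align*}
 f^\circ&=r\bigl([\eta,(\iota f)^\dagger]\kc\iota f\bigr)=[\eta,f^\circ]\kc f,\\
 g\kc f^\circ&=r\bigl(\iota g\kc(\iota f)^\dagger\bigr)=r\bigl((\iota g\oplus\eta)\kc\iota f\bigr)^\dagger=((g\oplus\eta)\kc f)^\circ .
\end{align*}
A morphism of systems $g\to f$ is also one $\iota g\to\iota f$, which gives uniformity. If $w$ is built from $f$ and $g$ as in the sequencing axiom, then $\iota w$ is built in the same way from $\iota f$ and $\iota g$. Hence $w^\circ\inr=r((\iota f)^\dagger\kc(\iota g)^\dagger)=f^\circ\kc g^\circ$. Acceleration transfers because $\iota(f^{[N]})=(\iota f)^{[N]}$.\qed

\subsection*{Details for Example~\ref{ex:klein}}

Kleisli lifting is given by $f^\star(\gamma,x)=\gamma f(x)$ and is the identity on $\Omega$. Fixpoint holds because deleting the first term of $(\gamma_1,\gamma_1\gamma_2,\ldots)$ leaves $\gamma_1\cdot(\gamma_2,\gamma_2\gamma_3,\ldots)$. Naturality holds because substituting for $Y$ affects only the last step of a finite path. Uniformity holds because a morphism of systems preserves paths and their labels.

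For sequencing, consider the $g$-path from $x\in X$. If it is infinite or ends in $\Omega$, then the $w$-path from $x$ is the same. If it ends in $(\gamma,v)$, then the $w$-path is its concatenation with the $f$-path from $v$, except that the two steps at the junction are merged. This deletes one partial product and does not affect the result.

Next, $G$ has no fixed point in $\Omega$. Given a sequence $p$, let $H$ be the set of $i\in\mathbb Z$ for which some $\gamma\in G$ satisfies $p_{n+i}=\gamma p_n$ for almost all $n$. Then $H$ is a subgroup of $\mathbb Z$, and $i\mapsto\gamma$ is a well-defined homomorphism $H\to G$. Its image is the stabilizer of the class of $p$. So every stabilizer is cyclic, whereas $G$ is not.

Suppose that $\dagger$ is any Elgot structure on $\BBT$. For $\gamma\in G$, let $f_\gamma(x)=(\gamma,x)$ be a system with one state and $Y=\emptyset$, and let $c=f_1^\dagger(x)\in\Omega$. Since $f_\gamma^{[2]}=f_1$, Lemma~\ref{lem:acc} gives $f_\gamma^\dagger(x)=c$. By fixpoint, $\gamma c=c$ for all $\gamma$, a contradiction.\qed

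\subsection*{Proof of Lemma~\ref{lem:restrict}}

Since $\varphi$ is a monad morphism $-\hs A\to-\mathbin{\#'}A$, the pair $(A,k\varphi)$ is a $\#$-algebra. Naturality of $\varphi$ gives the solution and functoriality axioms. It also gives $\varphi(w\bullet e)=w\bullet\varphi e$, so morphisms are preserved. Finally,
\begin{align*}
\varphi(f\mathbin{\scriptstyle\blacksquare}g)
&=m'\varphi\,\bigl((\varphi(\id\hs\inl)f)\hs\inr\bigr)[u,g]\\
&=m'\bigl(((\id\mathbin{\#'}\inl)\varphi f)\mathbin{\#'}\inr\bigr)[u',\varphi g]
=\varphi f\mathbin{\scriptstyle\blacksquare}\varphi g ,
\end{align*}
which yields compositionality.\qed

\subsection*{Proof of Theorem~\ref{thm:all}}

Write $K(A,a)=(A,k_A)$, and define
\[
  \varphi_{X,Y}=k_{T(X+Y)}\,(\kinl\hs\kinr):X\hs Y\to T(X+Y).
\]
For any algebra $(A,a)$ and any $w:X\to A$ and $v:Y\to A$, the map $[w,v]^\sharp$ is a $\BBT$-algebra morphism, hence a $\#$-algebra morphism. Therefore
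\begin{equation}\label{eq:phi}
  [w,v]^\sharp\varphi=k_A\,(w\hs v).
\end{equation}
Taking $w=\kinl\,p$ and $v=\kinr\,q$ gives $T(p+q)\,\varphi=\varphi\,(p\hs q)$, so $\varphi$ is natural. Put $k=k_{T(X+Y)}$. Then $\varphi u=k\,u\,\kinl=\kinl$, and
\begin{align*}
[\id,\kinr]^\star\varphi\,(\varphi\hs\id)
 &=k\,(\varphi\hs\kinr)&&\text{by~\eqref{eq:phi}}\\
 &=k\,(k\hs\id)\,((\kinl\hs\kinr)\hs\kinr)\\
 &=k\,m\,((\kinl\hs\kinr)\hs\kinr)&&\text{$k$ is a $\#$-algebra}\\
 &=\varphi\,m&&\text{naturality of $m$.}
\end{align*}
So $\varphi$ is a morphism $\#\to\#_T$. Taking $w=v=\id$ in~\eqref{eq:phi} gives $a\,(T\nabla)\,\varphi=k_A$, so $K$ is the restriction of $K_T$. The remaining claims follow from Lemma~\ref{lem:restrict} and Theorem~\ref{thm:gmr}.\qed

\subsection*{Proof of Theorem~\ref{thm:finitary}}

Unfolding commutes with $w\bullet-$. So by Theorem~\ref{thm:gmr}, $\dagger$ satisfies acceleration iff all algebras $J_\dagger(A,a)$ are accelerating. In view of Proposition~\ref{prop:known} and Lemma~\ref{lem:acc}, it remains to derive the codiagonal axiom from acceleration. In the next three lemmas, $\dagger$ is a weak Elgot structure on a monad on $\Set$.

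\begin{lemma}\label{lem:cut}
For every $g:X\to T((Y+X)+X)$ we have $\bar g^\dagger=[\eta,\bar g^\dagger]\kc g^\dagger$.
\end{lemma}

\begin{proof}
Let $s=\bar g^\dagger$. Let $V$ be the coproduct of $Y+X$ and a further copy of $X$, with elements written $y$, $x_\oo$ and $x_\rr$. Define $f:V\to T(Y+V)$ by
\[
 f(y)=\kinl(y),\qquad f(x_\oo)=x_\rr,\qquad f(x_\rr)=\bar g(x)[x'\mapsto x'_\rr].
\]
The map $x\mapsto x_\rr$ is a morphism $\bar g\to f$, so $f^\dagger(x_\rr)=s(x)$. By fixpoint, $f^\dagger(x_\oo)=s(x)$ and $f^\dagger(y)=\eta(y)$. Let $g'=T(\inl+\id)\,g:X\to T(V+X)$. By naturality, $f^\dagger\kc g'^\dagger=[\eta,s]\kc g^\dagger$.

Let $w$ be the system on $V+X$ built from $f$ and $g'$ in the sequencing axiom, and write $x_\ii$ for the elements of the summand $X$. Then
\[
 w(x_\rr)=g(x)[x'_\oo\mapsto x'_\rr,\ x'_\ii\mapsto x'_\rr],\qquad
 w(x_\ii)=g(x)[x'_\oo\mapsto x'_\rr,\ x'_\ii\mapsto x'_\ii].
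\]
These formulas define a system $w_0$ on the states $x_\rr$ and $x_\ii$. The inclusion is a morphism $w_0\to w$, and erasing subscripts is a morphism $w_0\to\bar g$. By uniformity, $w^\dagger\inr=s$. Sequencing now gives $s=[\eta,s]\kc g^\dagger$.\qed
\end{proof}

\begin{lemma}\label{lem:depth}
Let $\BBT$ be finitary and $g:X\to T(Z+X)$. There is an $N:X\to\Nat_+$ such that $g^\dagger=[\eta,v\kc g^\dagger]\kc g^{[N]}$ for every $v:Z\to TZ$.
\end{lemma}

\begin{proof}
Define $\tilde g:X\times\Nat\to T(Z\times\Nat+X\times\Nat)$ by
\[
\tilde g(x,n)=g(x)[z\mapsto(z,n),\ x'\mapsto(x',n+1)].
\]
Fix $x$. By finitarity there is an $m\geq1$ such that $\tilde g^\dagger(x,0)$ comes from $T(Z\times\{0,\ldots,m-1\})$. Put $N(x)=m$.

Given $v$, define $\theta_v:Z\times\Nat\to TZ$ by $\theta_v(z,n)=\eta(z)$ for $n<m$ and $\theta_v(z,n)=v(z)$ for $n\geq m$. Let $g_v=(\theta_v\oplus\eta)\kc\tilde g$. By naturality, $g_v^\dagger(x,0)=\theta_v^\star(\tilde g^\dagger(x,0))$, and by the choice of $m$ this does not depend on $v$.

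On the states $(x',n)$ with $n\geq m$, the system $g_v$ restricts to a system from which the projection to $X$ is a morphism to $(v\oplus\eta)\kc g$. Uniformity and naturality give $g_v^\dagger(x',m)=(v\kc g^\dagger)(x')$. By fixpoint and induction on $i\leq m$,
\[
 g_v^\dagger(x',m-i)=\bigl([\eta,v\kc g^\dagger]\kc g^{[i]}\bigr)(x').
\]
Hence $([\eta,v\kc g^\dagger]\kc g^{[m]})(x)$ does not depend on $v$. For $v=\eta$ it equals $g^\dagger(x)$, by fixpoint.\qed
\end{proof}

\begin{lemma}\label{lem:pad}
Assume acceleration. Let $g:X\to T((Y+X)+X)$ and $N:X\to\Nat_+$, and let $k=g^{[N]}$, so that only inner calls are unfolded. Then $\bar k^\dagger=\bar g^\dagger$.
\end{lemma}

\begin{proof}
Let $W$ consist of the symbols $\run(x,n)$ and $\wait(x,n)$ for $x\in X$ and $n\in\Nat_+$. Put $j(x)=\run(x,N(x))$, and read both $\run(x,0)$ and $\wait(x,0)$ as $j(x)$. Define $p:W\to T(Y+W)$ by
\begin{align*}
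 p(\run(x,n))&=g(x)[x'_\oo\mapsto\wait(x',n-1),\ x'_\ii\mapsto\run(x',n-1)],\\
 p(\wait(x,n))&=\wait(x,n-1).
\end{align*}
Induction on $n\geq0$ shows that
\begin{gather*}
 p^{[n]}(\wait(x,n))=j(x),\qquad p^{[n+1]}(\wait(x,n))=p(j(x)),\\
 p^{[n]}(\run(x,n))=g^{[n]}(x)[x'_\oo\mapsto j(x'),\ x'_\ii\mapsto j(x')].
\end{gather*}
Let $N_1(\run(x,n))=N_1(\wait(x,n))=n$. By the last equation, $j$ is a morphism $\bar k\to p^{[N_1]}$. Let $N_2(\run(x,n))=1$ and $N_2(\wait(x,n))=n+1$. By the second equation and the definition of $p$, the projection $\pi:W\to X$ is a morphism $p^{[N_2]}\to\bar g$. Uniformity and acceleration give
\[
 \bar k^\dagger=(p^{[N_1]})^\dagger j=p^\dagger j=(p^{[N_2]})^\dagger j=\bar g^\dagger\pi j=\bar g^\dagger .
\]
\qed
\end{proof}

Now let $\BBT$ be finitary, assume acceleration, and let $g:X\to T((Y+X)+X)$ and $s=\bar g^\dagger$. Apply Lemma~\ref{lem:depth} with $Z=Y+X$ and $v=\kinl\kc[\eta,s]$, and put $k=g^{[N]}$. By Lemma~\ref{lem:cut}, $v\kc g^\dagger=\kinl\kc s$. Hence
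\[
  g^\dagger(x)=k(x)[x'_\oo\mapsto x',\ x'_\ii\mapsto s(x')].
\]
Let $l$ be $k$ with outer and inner calls interchanged. The displayed equation says that $g^\dagger=([\eta,s]\oplus\eta)\kc l$. Moreover $\bar l=\bar k$, so $\bar l^\dagger=s$ by Lemma~\ref{lem:pad}. Naturality and Lemma~\ref{lem:cut}, applied to $l$, give
\[
  g^{\dagger\dagger}=[\eta,s]\kc l^\dagger=[\eta,\bar l^\dagger]\kc l^\dagger=\bar l^\dagger=s .
\]
\qed

\subsection*{Proof of Proposition~\ref{prop:P}}

\emph{Clause 1.} We check the four axioms for both operators together.

\emph{Fixpoint.} If $x$ fails, then $f(x)=\top$ or some successor of $x$ fails, so both sides are $\top$. Otherwise, $O_f(x)$ consists of the outputs of $x$ and the sets $O_f(x')$ for its successors $x'$. Moreover, $x$ diverges iff some successor does, and it is trapped iff some successor is. For the last claim, note that if $O_f(x)=\emptyset$, then $x$ has a successor $x'$, and $O_f(x')=\emptyset$.

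\emph{Naturality.} Let $f'=(g\oplus\eta)\kc f$. If $x$ fails for $f$, or $g(y)=\top$ for some $y\in O_f(x)$, then $x$ fails for $f'$ and both sides are $\top$. Otherwise, $f$ and $f'$ have the same graph on the states reachable from $x$, and each output $y$ is replaced by the nonempty set $g(y)$. So neither divergence nor trappedness changes.

\emph{Uniformity.} Let $h:g\to f$. Then $g(z)=\top$ iff $f(h(z))=\top$. Otherwise $z$ and $h(z)$ have the same outputs, and $h$ maps the successors of $z$ onto those of $h(z)$. So paths can be both mapped and lifted along $h$.

\emph{Codiagonal.} Let $g:X\to P((Y+X)+X)$, and let $t$ be $g^\dv$ or $g^\fair$. The graph of $\bar g$ has inner and outer edges. The graph of $g$ consists of the inner ones, and for $g$ the outer calls count as outputs. If $t(x)\neq\top$, then the $t$-successors of $x$ are reached by inner edges followed by one outer edge. Its $t$-outputs are the $\bar g$-outputs of the states reachable by inner edges, together with $\err$ if $t=g^\dv$ and an infinite inner path starts at $x$.

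Suppose that $x$ fails for $t$. Then some state that is $\bar g$-reachable from $x$ fails for $g$ or, in the case of $\fair$, is trapped for $g$. Accordingly, $x$ fails for $\bar g$ or, in the case of $\fair$, is trapped for $\bar g$. So both sides are $\top$.

Suppose that $x$ does not fail for $t$. Cutting paths at their outer edges, we see that every state $\bar g$-reachable from $x$ is reachable by inner edges from a $t$-reachable state. In particular, $x$ does not fail for $\bar g$.

In the case of $\dv$, an infinite path of $\bar g$ either has infinitely many outer edges or is eventually inner. Paths of the first kind correspond to infinite paths of $t$, and paths of the second kind to the additional outputs $\err$ of $t$. Hence $t^\dv(x)=\bar g^\dv(x)$.

In the case of $\fair$, we have $O_t(x')=O_{\bar g}(x')$ for all $t$-reachable $x'$. So if $x$ is trapped for $t$, it is trapped for $\bar g$. Conversely, let $x'$ be $\bar g$-reachable with $O_{\bar g}(x')=\emptyset$. It is reachable by inner edges from a $t$-reachable state, and that state is not trapped for $g$. So $O_g(x')$ is nonempty, and it must contain an outer call $x''$. Then $x''$ is $t$-reachable and $O_t(x'')=\emptyset$, so $x$ is trapped for $t$. Hence $t^\fair(x)=\bar g^\fair(x)$.

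\medskip\noindent
\emph{Clauses 2 and 3.} On $QX$, the value $r(U,V)$ is $\top$ if $V=\top$, and is $U$ otherwise. In the latter case $U$ and $V$ contain the same variables. Clearly $Q$ contains the unit and $r$ preserves it.

Let $(U,V)\in QX$ and $\langle u,v\rangle:X\to QY$. If $V=\top$, or $v(x)=\top$ for some $x\in V$, then $v^\star V=\top$ and also $(r\langle u,v\rangle)^\star(r(U,V))=\top$. Otherwise $u^\star U\neq\top$ and $v^\star V\subseteq u^\star U\subseteq v^\star V\cup\{\err\}$, and $(r\langle u,v\rangle)^\star(r(U,V))=u^\star U$. So $\BBQ$ is a submonad and $r$ is a monad morphism.

Let $\langle u,v\rangle$ be a system over $\BBQ$ with $v^\fair(x)\neq\top$. Then $u$ and $v$ have the same graph on the states reachable from $x$, the state $x$ does not fail for $u$, and $O_v(x)\subseteq O_u(x)\subseteq O_v(x)\cup\{\err\}$. So $(u^\dv(x),v^\fair(x))$ lies in $Q$.

Evidently $\iota$ is a monad morphism with $r\iota=\id$, and the operator of Lemma~\ref{lem:retract} is $\mix$. Finally, take one state $x$, $Y=\emptyset$ and $g(x)=\{x_\oo,x_\ii\}$. Then $\bar g^\mix(x)=\top$, whereas $g^\mix(x)=\{x,\err\}$ and $(g^\mix)^\mix(x)=\{\err\}$.\qed

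\subsection*{Proof of Theorem~\ref{thm:implications}}

Let $A$ be a $\BBP$-algebra, and let $A_2=\{a\in A\mid a\geq\err\}$. This is a $\BBP$-algebra in which $\err$ is least, and $a\mapsto a\vee\err$ is a homomorphism $A\to A_2$. Since $A_2$ is upward closed, collapsing it to a point is a congruence. Let $A_1$ be the quotient, in which $\err=\top$. The resulting homomorphism $A\to A_1\times A_2$ is injective: its first component separates each element outside $A_2$ from all others, and its second component is the identity on $A_2$.

The values $e^\mix(x)$ and $e^\dv(x)$ differ only if $x$ is trapped and does not fail. Then the first is $\top$ and the second contains $\err$, so they evaluate to the same element of $A_1$. Also, $e^\mix(x)$ is either $e^\fair(x)$ or $e^\fair(x)\vee\{\err\}$, and these evaluate to the same element of $A_2$. Thus $J_\mix A_1=J_\dv A_1$ and $J_\mix A_2=J_\fair A_2$. The same equations hold for $J^K$, by restriction.

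Since $J^K_\mix$ is a functor, the projections from $A_1\times A_2$ preserve iteration. So $J^K_\mix(A_1\times A_2)$ is the product $J^K_\dv A_1\times J^K_\fair A_2$ with its componentwise operator. For the same reason, $J^K_\mix A$ is a subalgebra of this product, and hence lies in $\mathcal K$.\qed

\subsection*{Proof of Theorem~\ref{thm:retract}}

Let $RX$ be the set of finite and infinite ordered trees with binary nodes $\mathsf b$, unary nodes $\mathsf d$, and leaves in $X+\{\bot\}$. Under substitution and the usual approximation order, this is an $\omega$-continuous monad $\BBR$. It is therefore a complete Elgot monad, with least solutions as iteration~\cite{GSRJ18}.

Write $\var(\rho)$ for the set of variables in a tree $\rho$. For a system $\rho:X\to R(Y+X)$, draw an edge from $x$ to each state occurring in $\rho(x)$. If $x$ is reachable from $x_0$, then $\rho^\dagger(x)=\rho(x)[x'\mapsto\rho^\dagger(x')]$ is a subtree of $\rho^\dagger(x_0)$. By leastness, the variables of $\rho^\dagger(x_0)$ are exactly the elements of $Y$ that occur in some $\rho(x)$ with $x$ reachable from $x_0$.

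Call a tree \emph{live} if the subtree at each of its nodes and leaves contains a variable. Call it \emph{idle} if it contains neither $\mathsf b$ nor a variable. We say that $\tau\in PX$ \emph{matches} $\rho\in RX$ if the following hold:
\begin{itemize}
\item[(M1)] if $\rho$ is live, then $\tau=\var(\rho)$ when $\rho$ is finite, and $\tau=\var(\rho)\cup\{\err\}$ when $\rho$ is infinite;
\item[(M2)] if $\rho$ is idle, then $\tau=\top$.
\end{itemize}
Recall $\BBQ$, $\iota$ and $r$ from Proposition~\ref{prop:P}.

\begin{lemma}\label{lem:L}
The sets $LX=\{(\rho,\sigma)\in RX\times QX\mid r\sigma\text{ matches }\rho\}$ form a submonad $\BBL$ of $\BBR\times\BBQ$ that is closed under iteration.
\end{lemma}

\begin{proof}
The unit lies in $L$. Let $(\rho,\sigma)\in LX$, and let $(\rho_x,\sigma_x)\in LY$ for $x\in X$. Put $\rho'=\rho[x\mapsto\rho_x]$. Since $r$ is a monad morphism, we must show that $\tau'=(r\sigma)[x\mapsto r\sigma_x]$ matches $\rho'$.

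If $\rho'$ is live, then so are $\rho$ and all $\rho_x$ with $x\in\var(\rho)$. Moreover, $\rho'$ is infinite iff one of these trees is. This gives (M1). If $\rho'$ is idle, then either $\rho$ is idle, or $\rho=\mathsf d^n(x)$ with $\rho_x$ idle. In the first case $r\sigma=\top$. In the second, $r\sigma=\{x\}$ and $r\sigma_x=\top$. This gives (M2).

Now consider a system over $\BBL$, with tree component $\rho$ and $\BBQ$-component $\sigma=\langle u,v\rangle$. Fix a state $x_0$, and let $X_0$ be the set of states reachable from it in the graph of $\rho$. We must show that $\tau=u^\dv(x_0)\vee v^\fair(x_0)$ matches $\rho^\dagger(x_0)$.

Suppose that $\rho^\dagger(x_0)$ is live. For $x\in X_0$, the tree $\rho^\dagger(x)$ is then live, and hence so is $\rho(x)$. By (M1), $v(x)\neq\top$, $u(x)=r\sigma(x)$, and $u(x)$, $v(x)$ and $\rho(x)$ have the same variables. So the three graphs agree on $X_0$. Every $x\in X_0$ can reach an output in $Y$, because $\rho^\dagger(x)$ contains a variable. Hence $v^\fair(x_0)\neq\top$ and $\tau=u^\dv(x_0)$. This set has the same variables as $\rho^\dagger(x_0)$. It contains $\err$ iff
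\begin{quote}
some $\rho(x)$ with $x\in X_0$ is infinite, or an infinite path starts at $x_0$.
\end{quote}
If neither holds, then $\rho^\dagger(x_0)$ is finite by K\"onig's lemma. If some $\rho(x)$ is infinite, then so is $\rho^\dagger(x_0)$. Finally, let $x_0,x_1,\ldots$ be an infinite path. If $\rho(x_i)$ were the bare variable $x_{i+1}$ for almost all $i$, then $\rho^\dagger(x_i)=\bot$ for large $i$, contradicting liveness. So infinitely many $\rho(x_i)$ contribute a node along the path, and $\rho^\dagger(x_0)$ is infinite. This proves (M1).

Suppose that $\rho^\dagger(x_0)$ is idle. Then each $\rho(x)$ with $x\in X_0$ is idle or has the form $\mathsf d^n(x')$ for a state $x'$. In the first case $v(x)=\top$, by (M2). In the second, $r\sigma(x)=\{x'\}$ by (M1), and so $v(x)=\{x'\}$. Thus $x_0$ fails or is trapped for $v$, and $\tau=\top$. This proves (M2).\qed
\end{proof}

Let $SX$ be the set of all pairs $(\rho,(\sigma_q)_{q<\omega_1})$ in $RX\times(QX)^{\omega_1}$ such that $\sigma_q$ has a constant value $\sigma_\infty$ for all sufficiently large $q$, and $(\rho,\sigma_\infty)\in LX$.

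\begin{lemma}\label{lem:S}
$\BBS$ is a submonad of $\BBR\times\BBQ^{\omega_1}$ that is closed under iteration. It is thus a complete Elgot monad, and it has countable rank.
\end{lemma}

\begin{proof}
Countably many eventually constant $\omega_1$-sequences are constant from a common point on. The result of substituting into $\sigma_\infty$ depends only on what is substituted for its countably many variables. So for large $q$, the $q$-th coordinate of a Kleisli composite is the composite of the final values.

Similarly, consider a system over $\BBS$ and a state $x_0$. The least set $X_0\ni x_0$ that is closed under the edges of both components of the system of final values is countable. For large $q$, the $q$-th coordinate of the system agrees on $X_0$ with the system of final values, so the two have the same solution at $x_0$.

In both cases the result is eventually constant, and Lemma~\ref{lem:L} shows that it lies in $S$. Each element of $SX$ has only countably many distinct coordinates, each with countably many variables, so $\BBS$ has countable rank.\qed
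\end{proof}

Let $\BBM$ be the submonad of $\BBS$ in which all $\sigma_q$ lie in the image of $\iota$. We identify its elements with the pairs $(\rho,(\tau_q)_{q<\omega_1})$ where $\tau_q\in PX$ is eventually constant and its final value matches $\rho$. It has countable rank. Applying $r$ in each coordinate is a monad morphism $\BBS\to\BBM$ that is the identity on $\BBM$. So $\BBM$ is a retract of $\BBS$.

Suppose from now on that $\dagger$ is an arbitrary Elgot structure on $\BBM$. For $q<\omega_1$, let $\pi_q:\BBM\to\BBP$ be the projection, which is a monad morphism.

\begin{lemma}\label{lem:local}
If $f,f':X\to M(Y+X)$ satisfy $\pi_qf=\pi_qf'$, then $\pi_qf^\dagger=\pi_qf'^\dagger$.
\end{lemma}

\begin{proof}
Let $z\in M\emptyset$ have tree $\bot$ and all coordinates $\top$. Let $c\in M\{1,2\}$ have $q$-th coordinate $\{1\}$, all other coordinates $\{2\}$, and tree $2$. Then $c(\alpha,\beta)=c[1\mapsto\alpha,2\mapsto\beta]$ takes its $q$-th coordinate from $\alpha$, and its other coordinates and its tree from $\beta$.

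Put $f_1(x)=c(f(x),z)$. This system is determined by $\pi_qf$, so it suffices to show that $\pi_qf^\dagger=\pi_qf_1^\dagger$. Write $x_1$ and $x_2$ for the two copies of $x$ in $X+X$. Define $g:X\to M(Y+(X+X))$ and $h:X+X\to M(Y+X)$ by
\[
 g(x)=c(x_1,x_2),\qquad h(x_1)=c(f(x),z),\qquad h(x_2)=c(z,f(x)).
\]
Then $[\kinl,h]\kc g=f$. Let $k=[\kinl,g]\kc h$. By dinaturality,
\[
 f^\dagger(x)=c\bigl(k^\dagger(x_1),k^\dagger(x_2)\bigr).
\]
Variables occur in $f_1(x)$ only in its $q$-th coordinate, so
\[
 k(x_1)=f_1(x)[x'\mapsto c(x'_1,x'_2)]=f_1(x)[x'\mapsto x'_1].
\]
Thus $x\mapsto x_1$ is a morphism $f_1\to k$. By uniformity $k^\dagger(x_1)=f_1^\dagger(x)$, and the claim follows.\qed
\end{proof}

Take a single state $x$ and $Y=\emptyset$, and consider
\[
 g(x)=\bigl(\mathsf b(x_\oo,x_\ii),\ (\{x_\oo,x_\ii\})_{q<\omega_1}\bigr),\qquad
 h(x)=\bigl(\mathsf d(x),\ (\{x\})_{q<\omega_1}\bigr).
\]
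Both are elements of $\BBM$. By fixpoint, the tree $\rho$ of $g^\dagger(x)$ satisfies $\rho=\mathsf b(x,\rho)$. So it is $\mathsf b(x,\mathsf b(x,\ldots))$, which is live and infinite. Likewise, the tree of $h^\dagger(x)$ is $\mathsf d(\mathsf d(\ldots))$, which is idle. By (M1) and (M2), there is a $q$ such that
\[
 \pi_qg^\dagger(x)=\{x,\err\}\qquad\text{and}\qquad\pi_qh^\dagger(x)=\top .
\]
Since $\pi_q\bar g=\pi_qh$, Lemma~\ref{lem:local} gives $\pi_q\bar g^\dagger(x)=\top$.

Let $\varepsilon\in M\emptyset$ have tree $\bot$, $q$-th coordinate $\{\err\}$, and all other coordinates $\top$. Put $g'(x)=g(x)[x_\oo\mapsto\varepsilon,\ x_\ii\mapsto x]$. Then $\pi_qg'(x)=\{x,\err\}=\pi_qg^\dagger(x)$. Lemma~\ref{lem:local} and naturality give
\[
 \pi_qg^{\dagger\dagger}(x)=\pi_qg'^\dagger(x)=\pi_q\bigl(g^\dagger(x)[x\mapsto\varepsilon]\bigr)=\{\err\}.
\]
Hence $g^{\dagger\dagger}\neq\bar g^\dagger$, contradicting the codiagonal axiom. So $\BBM$ has no Elgot structure.\qed

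\end{document}
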